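\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examp}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\pO}{\partial\Omega}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Complex Hessian equations]{An elementary solution of the Dirichlet problem for complex Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu proved that on a bounded domain of $\C^n$ the Dirichlet problem for $(dd^c\f)^m\wedge\beta^{n-m}=F(x,\f)\beta^n$ has a unique viscosity solution as soon as it has a subsolution and a supersolution, and that this solution is the unique potential solution. We give a short proof which needs no previously solved nonlinear Dirichlet problem, and none of Alexandrov's theorem, Jensen's lemma or the Alexandrov--Bakelman--Pucci estimate. Subsolutions are smoothed by ordinary convolution, and a solution is approximated by $\Cc^{1,1}$ supersolutions obtained as envelopes on the whole of $\C^n$. We also recover Lu's theorems on H\"older continuity and on homogeneous Hermitian manifolds.
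\end{abstract}
\maketitle

\section{Introduction}

The Dirichlet problem for complex Hessian equations was solved for smooth data by Li \cite{Li}. B\l ocki \cite{Bl} introduced weak solutions in the spirit of Bedford and Taylor \cite{BT}, and Dinew and Ko\l odziej \cite{DK} developed their existence theory. Viscosity methods were applied to the complex Monge--Amp\`ere equation by Eyssidieux, Guedj and Zeriahi \cite{EGZ} and by Wang \cite{Wang}. Lu \cite{Lu} extended them to Hessian equations, and Dinew, Do and T\^o \cite{DDT} to more general operators. The aim of this paper is to simplify the proof of Lu's main theorem.

Let $\Omega\subset\C^n$ be a bounded domain, $\beta=dd^c|z|^2$ and $1\le m\le n$. Let $g\in\Cc(\pO)$, and let $F:\Omega\times\R\to[0,\infty)$ be continuous and non-decreasing in its second variable. The equation is
\begin{equation}\label{eq}
H_m(\f):=(dd^c\f)^m\wedge\beta^{n-m}=F(x,\f)\beta^n .
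\end{equation}
A function on $\Omega$ \emph{has boundary value $g$} if it tends to $g(\zeta)$ at every $\zeta\in\pO$.

\medskip
\noindent{\bf Theorem A} (\cite[Theorem A]{Lu}){\bf.} {\it Suppose that \eqref{eq} has a bounded viscosity subsolution $u$ and a bounded viscosity supersolution $v$, both with boundary value $g$. Then \eqref{eq} has exactly one viscosity solution with boundary value $g$ and exactly one potential solution with boundary value $g$, and the two coincide.}

\medskip
\noindent{\bf Theorem B} (\cite[Theorem B]{Lu}){\bf.} {\it Suppose in addition that $u$ and $v$ are $\gamma$-H\"older on $\bar\Omega$, and that $F^{1/m}(\cdot,t)$ is $\gamma$-H\"older uniformly for $t$ in bounded sets. Then the solution is $\gamma$-H\"older on $\bar\Omega$.}

\medskip
\noindent{\bf Remark.} In \cite{Lu} the boundary hypothesis is written $u_*=v^*=g$, as in \cite[Theorem 4.1]{CIL}, where sub- and supersolutions of the Dirichlet problem satisfy $u^*\le g\le v_*$ on $\pO$ by definition. This is the hypothesis above. The convention cannot be dropped (Example \ref{ex}).

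\medskip
The proof of Theorem A in \cite{Lu} relies on deep results at two places. We remove both.

The first is the comparison principle. It is proved in \cite{Lu}, following \cite{Wang}, by sup- and inf-convolutions, Alexandrov's theorem and the Alexandrov--Bakelman--Pucci estimate. The proof in \cite{DDT} is similar and uses Jensen's lemma. Here we mollify the subsolution and use the result as a test function for the supersolution.

The second, and more serious, is the inequality $H_m(\f)\le F(x,\f)\beta^n$ between measures. Lu obtains it from the solvability of the Dirichlet problem on balls \cite{DK}, which rests on the smooth existence theorem of \cite{Li} and hence on a priori estimates up to order $\Cc^{2,\alpha}$. For $m=n$, Wang appeals in the same way to the existence of potential solutions. Here we extend $\f$ from a small ball to $\C^n$ and take the $m$-subharmonic envelope of an inf-convolution. On $\C^n$, translations show at once that this envelope is $\Cc^{1,1}$, so its Hessian measure can be estimated pointwise. One lemma of Perron type handles both this envelope and the solution itself.

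Apart from the basic theory of subharmonic functions, our proof of Theorem A quotes only Rademacher's theorem, G\aa rding's concavity theorem, and the standard properties (P1) and (P2) of Hessian measures stated in Section 2. The last three are also used in \cite{Lu}.

The individual devices have precedents. Lemma \ref{moll} is the reduction to linear inequalities used in \cite{EGZ,Lu} and developed in general by Harvey and Lawson \cite{HL}. Mollified subsolutions of Bellman equations are a familiar tool from the work of Krylov \cite{Kr}. Lemma \ref{perron} is Ishii's form of Perron's method \cite{Is}. The translation argument for $\Cc^{1,1}$ regularity is Berman's adaptation \cite[Proposition 2.1]{Be} of an argument of \cite{BT}, and the two-step regularization resembles that of Lasry and Lions \cite{LL}. The closest work is that of Guedj, Lu and Zeriahi \cite{GLZ}. They show, for $m=n$, that the envelope of a viscosity supersolution is a potential supersolution, and they do so by solving auxiliary Monge--Amp\`ere equations. What appears to be new here is the combination in Theorem \ref{pot}, which makes every such existence theorem unnecessary.

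Smoothing of subsolutions also gives Lu's global theorem. For Hermitian manifolds that are not homogeneous, see Cheng and Xu \cite{CX}.

\medskip
\noindent{\bf Theorem C} (\cite[Theorem D]{Lu}){\bf.} {\it Let $(X,\omega)$ be a compact Hermitian manifold of dimension $n$ on which a compact Lie group $K$ acts transitively by holomorphic isometries. Let $F:X\times\R\to[0,\infty)$ be continuous and strictly increasing in its second variable, with $F(\cdot,t_0)\le1\le F(\cdot,t_1)$ for some $t_0,t_1\in\R$. Then
\begin{equation}\label{eqX}
(\omega+dd^c\f)^m\wedge\omega^{n-m}=F(x,\f)\omega^n
\end{equation}
has exactly one viscosity solution.}

\medskip
Section 5 is used only for Theorem C. Throughout the paper, $f=F^{1/m}$.

\section{Preliminaries}

\subsection{The cone of $m$-positive forms}
We identify real $(1,1)$-forms at a point with Hermitian matrices, so that $\beta$ is the identity. Put $S_k(\alpha)=\alpha^k\wedge\beta^{n-k}/\beta^n$. Let $\Gamma$ be the closure of the component of $\{S_m>0\}$ that contains $\beta$. By G\aa rding's theorem (\cite{Ga}, see also \cite[Section 2]{Bl}), $\Gamma$ is a convex cone, it equals $\{S_1\ge0,\dots,S_m\ge0\}$, and $S_m^{1/m}$ is concave on it. Define
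$$
\sigma=S_m^{1/m}\ \text{ on }\Gamma,\qquad \sigma=-\infty\ \text{ outside }\Gamma .
$$
Then $\sigma$ is upper semicontinuous, and it is continuous at every point where it is positive. Concavity and homogeneity give
\begin{equation}\label{super}
\sigma(\alpha+\rho)\ge\sigma(\alpha)\quad(\rho\ge0),\qquad
\sigma(\alpha+s\beta)\ge\sigma(\alpha)+s\quad(s\ge0).
\end{equation}

\begin{lemma}\label{cone}
If $S_m(\alpha+\rho)\ge0$ for every form $\rho\ge0$, then $\alpha\in\Gamma$.
\end{lemma}

\begin{proof}
We may take $\alpha$ diagonal. The non-zero polynomial $\mu\mapsto S_m(\alpha+\operatorname{diag}\mu)$ is affine in each variable, hence harmonic. It is non-negative on $(0,\infty)^n$, hence positive there. So the ray $\{\alpha+s\beta:s>0\}$ lies in one component of $\{S_m>0\}$. Taking $s$ large shows that this is the component of $\beta$.
\end{proof}

\subsection{$m$-subharmonic functions and Hessian measures}
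We write $w_\e$ for the convolution of $w$ with a standard radial mollifier. If $w$ is subharmonic, then
\begin{equation}\label{reg}
w\le w_\e,\qquad \limsup_{\e\to0,\ y\to x}w_\e(y)\le w(x).
\end{equation}
A subharmonic function $w$ is \emph{$m$-subharmonic} if $dd^cw_\e\in\Gamma$ wherever $w_\e$ is defined, for every $\e>0$. This is equivalent to the definition in \cite{Bl}. We use two standard facts \cite{Bl,Ng}. Neither depends on solving an equation.

\begin{itemize}
\item[(P1)] For locally bounded $m$-subharmonic $w_1,\dots,w_m$, the product $dd^cw_1\wedge\dots\wedge dd^cw_m\wedge\beta^{n-m}$ is a positive Radon measure. It is symmetric, additive in each argument, and equal to the usual product for smooth functions. If continuous $m$-subharmonic functions $w_j$ converge locally uniformly to $w$, then $H_m(w_j)\to H_m(w)$ weakly.
\item[(P2)] If $w,w'$ are bounded and $m$-subharmonic in $\Omega$, and $\liminf(w-w')\ge0$ at $\pO$, then $\int_{\{w<w'\}}H_m(w')\le\int_{\{w<w'\}}H_m(w)$ \cite[Theorem 1.14]{Ng}.
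\end{itemize}

A \emph{potential solution} is a locally bounded $m$-subharmonic function that satisfies \eqref{eq} as an equality of measures. Property (P2) will be used only for the uniqueness of potential solutions.

\section{From viscosity solutions to potential solutions}

A $\Cc^2$ function $q$ is an \emph{upper test} for $w$ at $x$ if $q(x)=w(x)$ and $q\ge w$ near $x$. \emph{Lower tests} are defined by the opposite inequality.

\begin{definition}\label{def}
A locally bounded upper semicontinuous function $w$ is a (viscosity) \emph{subsolution} if $\sigma(dd^cq(x))\ge f(x,w(x))$ for every point $x$ and every upper test $q$ at $x$. A locally bounded lower semicontinuous function $w$ is a \emph{supersolution} if $\sigma(dd^cq(x))\le f(x,w(x))$ for every $x$ and every lower test $q$ at $x$. A \emph{viscosity solution} is a function that is both.
\end{definition}

These are the notions of \cite{Lu}. For supersolutions this is clear, since $f\ge0$. For subsolutions, \cite{Lu} asks only that $S_m(dd^cq(x))\ge F(x,w(x))$. But an upper test remains one after adding a non-negative Hermitian form in $z-x$, so Lemma \ref{cone} then gives $dd^cq(x)\in\Gamma$.

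By \eqref{super}, a $\Cc^2$ function with $\sigma(dd^cw)\ge f(\cdot,w)$ is a subsolution. The maximum of two subsolutions is a subsolution, because an upper test for it is an upper test for one of the two.

\begin{lemma}\label{max}
Let $B$ be a closed ball, and let $W:B\to\R$ attain its maximum only at the centre $x_0$. Let $W_j$ be upper semicontinuous on $B$, with a maximum at $x_j$. Suppose that $\liminf W_j(x_j)\ge W(x_0)$, and that $\limsup W_j(y_j)\le W(y)$ whenever $y_j\to y$. Then $x_j\to x_0$ and $W_j(x_j)\to W(x_0)$.
\end{lemma}

\begin{proof}
Every cluster point $y$ of $(x_j)$ satisfies $W(y)\ge W(x_0)$, so $y=x_0$. The two hypotheses then give the limit of $W_j(x_j)$.
\end{proof}

\begin{lemma}\label{moll}
Let $c\ge0$ be a constant, and let $w$ be locally bounded and upper semicontinuous on an open set. Then $w$ is a subsolution for $f\equiv c$ if and only if $w$ is subharmonic and $\sigma(dd^cw_\e)\ge c$ for all $\e>0$. In particular, the subsolutions for $f\equiv0$ are the locally bounded $m$-subharmonic functions.
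\end{lemma}

\begin{proof}
The closed convex set $\{\sigma\ge c\}$ is the intersection of the half-spaces $\{\tr(A\alpha)\ge b\}$ containing it, with $A$ Hermitian. By \eqref{super}, each such $A$ is semipositive. Since $\tr\alpha\ge0$ on $\Gamma$, we may replace $A$ by $A+sI$ with $s>0$ arbitrarily small. So the half-spaces with $A>0$ suffice.

Let $w$ be a subsolution, and fix such a half-space. Choose linear coordinates in which $L=\tr(A\,dd^c\,\cdot\,)$ is the Laplacian, and a quadratic polynomial $p$ with $Lp=b$. Then $w-p$ is subharmonic in these coordinates. Otherwise some harmonic function $h$ would dominate $w-p$ on the boundary of a ball but not inside it. For small $s>0$ the function $w-(p+h-s|z|^2)$ would then have an interior maximum, which gives an upper test $q$ for $w$ with $Lq<b$. Hence $Lw\ge b$ as distributions, and so $Lw_\e\ge b$. As the half-space is arbitrary, $\sigma(dd^cw_\e)\ge c$. The choice $A=I$, $b=0$ shows that $w$ is subharmonic.

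Conversely, let $q$ be an upper test for $w$ at $x_0$, and put $Q=q+|z-x_0|^4$. By \eqref{reg} and Lemma \ref{max}, $w_\e-Q$ has local maxima at points $x_\e\to x_0$. At these points $\sigma(dd^cQ)\ge\sigma(dd^cw_\e)\ge c$. Letting $\e\to0$ gives $\sigma(dd^cq(x_0))\ge c$.
\end{proof}

Upper and lower stars denote the upper and lower semicontinuous regularizations.

\begin{lemma}\label{perron}
Let $U\subset\C^n$ be open, let $f\ge0$ be continuous on $U\times\R$, and let $h$ be locally bounded and lower semicontinuous on $U$. Suppose that the family $\Fc$ of subsolutions $w\le h$ is not empty, and put $P=\sup\Fc$.
\begin{itemize}
\item[(i)] $P^*$ is a subsolution.
\item[(ii)] Suppose that $P^*\le h$, so that $P=P^*\in\Fc$. If $q$ is a lower test for $P_*$ at $x_0$ and $\sigma(dd^cq(x_0))>f(x_0,q(x_0))$, then $q$ is a lower test for $h$ at $x_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $q$ be an upper test for $P^*$ at $x_0$, and put $Q=q+|z-x_0|^4$. Choose $w_j\in\Fc$ and $y_j\to x_0$ with $w_j(y_j)\to P^*(x_0)$. By Lemma \ref{max} with $W=P^*-Q$, the functions $w_j-Q$ have local maxima at points $x_j\to x_0$, and $w_j(x_j)\to P^*(x_0)$. Now let $j\to\infty$ in $\sigma(dd^cQ(x_j))\ge f(x_j,w_j(x_j))$.

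(ii) Near $x_0$ we have $q\le P\le h$. Suppose that $q(x_0)<h(x_0)$. On $B=\bar B(x_0,r)$ put $Q=q+r^4/2-|z-x_0|^4$. If $r$ is small, then $Q<h$ and $\sigma(dd^cQ)>f(\cdot,Q)$ on $B$, and $Q<P$ near $\partial B$. The function equal to $\max(P,Q)$ on $B$ and to $P$ elsewhere therefore belongs to $\Fc$. Hence $Q\le P$ on $B$. This gives $Q(x_0)\le P_*(x_0)=q(x_0)$, which is false.
\end{proof}

We come to the main step.

\begin{theorem}\label{pot}
Every viscosity solution $\f$ of \eqref{eq} is a potential solution.
\end{theorem}

\begin{proof}
The function $\f$ is continuous, and it is $m$-subharmonic by Lemma \ref{moll}. Let $U\subset\Omega$ be open, and let $a,b$ be constants with $0\le a\le f(\cdot,\f)\le b$ on $U$. Since $f(\cdot,\f)$ is continuous, it is enough to prove that for all such $U,a,b$,
$$
a^m\beta^n\le H_m(\f)\le b^m\beta^n\quad\text{on }U.
$$
Lemma \ref{moll} gives $H_m(\f_\e)\ge a^m\beta^n$, so the first inequality follows from (P1). We prove the second near an arbitrary point of $U$, which we take as the origin.

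\medskip
\noindent{\bf Step 1: An obstacle on $\C^n$.}
Choose $r$ with $\bar B(0,3r)\subset U$, and $M$ with $|\f|<Mr$ on this ball. Put
$$
\psi=\max\{\f,\,M(|z|-2r)\}\ \text{ on }B(0,3r),\qquad \psi=M(|z|-2r)\ \text{ elsewhere}.
$$
Then $\psi$ is $m$-subharmonic on $\C^n$ and equals $\f$ on $B(0,r)$. Fix $0<\eta<r^2/4$. As $\psi$ is uniformly continuous and $\psi-M|z|$ is bounded, there is $k\ge1$ such that $|\psi(x)-\psi(y)|\le\eta+k|x-y|^2$ for all $x,y$. Define
$$
h(x)=\min_{y\in\C^n}\{\psi(y)+2k|x-y|^2\}.
$$
The expression in braces is at least $\psi(x)-\eta+k|x-y|^2$, and it equals $\psi(x)$ when $y=x$. So the minimum is attained, every minimizer satisfies $|x-y|<r/2$, and $\psi-\eta\le h\le\psi$. The function $h-2k|z|^2$ is an infimum of affine functions, hence concave. Thus $h$ is continuous and
\begin{equation}\label{semi}
\tfrac12\big(h(x+\xi)+h(x-\xi)\big)-2k|\xi|^2\le h(x)\qquad(x,\xi\in\C^n).
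\end{equation}

\medskip
\noindent{\bf Step 2: Its envelope is $\Cc^{1,1}$.}
By Lemma \ref{perron}, applied on $\C^n$ with right-hand side $0$, there is a largest locally bounded $m$-subharmonic function $P\le h$. Since $\psi-\eta$ is a competitor,
\begin{equation}\label{close}
\psi-\eta\le P\le\psi .
\end{equation}
For fixed $\xi$, the left-hand side of
$$
\tfrac12\big(P(x+\xi)+P(x-\xi)\big)-2k|\xi|^2\le P(x)
$$
is $m$-subharmonic in $x$ and lies below $h$ by \eqref{semi}. So this inequality holds, by maximality of $P$. It passes to $P_\e$ by convolution. Hence the $2n$ eigenvalues of the real Hessian of $P_\e$ are at most $4k$. Their sum is non-negative, so they are bounded by $8nk$ in absolute value. By \eqref{reg} and the Arzel\`a--Ascoli theorem, $P_\e\to P$ in $\Cc^1_{\rm loc}$, and $\nabla P$ is Lipschitz.

By Rademacher's theorem applied to $\nabla P$, the function $P$ has a second order Taylor expansion at almost every point. Moreover $dd^cP_\e=(dd^cP)_\e\to dd^cP$ boundedly and almost everywhere. So $dd^cP\in\Gamma$ almost everywhere, and (P1) gives
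\begin{equation}\label{density}
H_m(P)=\sigma(dd^cP)^m\beta^n .
\end{equation}

\medskip
\noindent{\bf Step 3: The pointwise bound.}
Suppose that $P$ has such an expansion at $x_0\in B(0,r/2)$, and that $\sigma(dd^cP(x_0))>b$. Subtract a small positive multiple of $|z-x_0|^2$ from the Taylor polynomial. This gives a quadratic lower test $q$ for $P$ at $x_0$ with $\sigma(dd^cq)>b\ge0$. By Lemma \ref{perron}(ii), $q$ is a lower test for $h$ at $x_0$.

Let $y_0$ be a minimizer in the definition of $h(x_0)$. Then $y_0\in B(0,r)$, so for small $\xi$
$$
q(x_0+\xi)\le h(x_0+\xi)\le\f(y_0+\xi)+2k|x_0-y_0|^2,
$$
with equality at $\xi=0$. Thus a translate of $q$, minus a constant, is a lower test for $\f$ at $y_0$. Since $\f$ is a supersolution, $\sigma(dd^cq)\le f(y_0,\f(y_0))\le b$. This is a contradiction.

By \eqref{density} we conclude that $H_m(P)\le b^m\beta^n$ on $B(0,r/2)$. As $\eta\to0$, the functions $P$ converge uniformly to $\f$ on this ball, by \eqref{close}. So (P1) gives $H_m(\f)\le b^m\beta^n$ there.
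\end{proof}

\section{Local comparison principle}

From now on we fix $R$ with $\bar\Omega\subset B(0,R)$.

\begin{theorem}\label{comp}
Let $u$ be a bounded subsolution and $v$ a bounded supersolution of \eqref{eq} on an open set $U\subset\Omega$. If $\limsup(u-v)\le0$ at every point of $\partial U$, then $u\le v$ on $U$.
\end{theorem}

\begin{proof}
Suppose not. For small $\delta>0$, the upper semicontinuous function $u-v+2\delta(|z|^2-R^2)$ has a positive maximum at some $x_0\in U$. Then $t:=v(x_0)<u(x_0)$. Put $\theta=2\delta|z|^2-\delta|z-x_0|^2$. Then $dd^c\theta=\delta\beta$, and $u+\theta-v$ has a strict maximum at $x_0$.

We first make the right-hand side constant. Put
$$
c=\max\{f(x_0,t)-\delta/2,\,0\},\qquad p=t+c|z-x_0|^2,\qquad w=\max(u,p).
$$
Near $x_0$ we have $f(\cdot,t)\ge c$. An upper test for $w$ is either an upper test for $p$, or an upper test for $u$ at a point where $u\ge t$. So, near $x_0$, $w$ is a subsolution with right-hand side $c$. Moreover $w+\theta-v$ still has a strict local maximum at $x_0$, because $p+\theta-v$ is upper semicontinuous and $p(x_0)<u(x_0)$.

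By Lemma \ref{moll}, $w$ is subharmonic and $\sigma(dd^cw_\e)\ge c$ near $x_0$. By \eqref{reg} and Lemma \ref{max}, $w_\e+\theta-v$ has local maxima at points $x_\e\to x_0$, and $w_\e(x_\e)-v(x_\e)\to w(x_0)-t$. Since $\limsup w_\e(x_\e)\le w(x_0)$ and $\liminf v(x_\e)\ge t$, it follows that $v(x_\e)\to t$.

Up to an additive constant, the smooth function $w_\e+\theta$ is a lower test for $v$ at $x_\e$. Hence, by \eqref{super},
$$
c+\delta\le\sigma\big(dd^cw_\e(x_\e)+\delta\beta\big)\le f(x_\e,v(x_\e))\longrightarrow f(x_0,t)\le c+\delta/2,
$$
a contradiction.
\end{proof}

\section{Compact homogeneous Hermitian manifolds}

Let $X,\omega,K,F$ be as in Theorem C. Write $\sigma[q]$ for $\sigma(\omega+dd^cq)$, computed in an $\omega$-unitary frame. Sub- and supersolutions of \eqref{eqX} are defined by putting $\sigma[q]$ in place of $\sigma(dd^cq)$ in Definition \ref{def}. The proof of Lemma \ref{perron} is local and uses only the monotonicity and continuity properties of $\sigma$, so that lemma holds on $X$.

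As in \cite{Lu}, the action of $K$ replaces translations. For $w\in\Cc(X)$ and a smooth probability density $\chi$ with respect to the Haar measure of $K$, put
$$
\tilde w(x)=\int_Kw(\kappa x)\chi(\kappa)\,d\kappa .
$$
This function is smooth. Indeed, $\tilde w(\lambda x)=\int_Kw(\kappa x)\chi(\kappa\lambda^{-1})\,d\kappa$ is smooth in $\lambda\in K$, and $\lambda\mapsto\lambda x$ is a submersion onto $X$.

\begin{lemma}\label{aver}
Let $c\ge0$ and let $U\subset X$ be open. If $\sigma[w\circ\kappa]\ge c$ on $U$ in the viscosity sense for all $\kappa\in\operatorname{supp}\chi$, then $\sigma[\tilde w]\ge c$ on $U$.
\end{lemma}

\begin{proof}
Suppose that the conclusion fails at $x_0$, and fix a smooth unitary frame near $x_0$. As in Lemma \ref{moll}, there are $A>0$ and $b$ such that $\tr(A\alpha)\ge b$ on $\{\sigma\ge c\}$, while $\tr(A(\omega+dd^c\tilde w))<b$ on a small coordinate ball $B\Subset U$ about $x_0$.

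The operator $L=\tr(A\,dd^c\,\cdot\,)$ is linear and uniformly elliptic on $\bar B$, with smooth coefficients and no term of order zero. So each continuous function $\phi$ on $\partial B$ has a unique extension $T\phi\in\Cc^2(B)\cap\Cc(\bar B)$ with $LT\phi=0$ \cite[Theorem 6.13]{GT}. The map $T$ is linear, and it is bounded for the sup norm by the maximum principle.

For $\kappa\in\operatorname{supp}\chi$, put $h_\kappa=\tilde w+T(w\circ\kappa-\tilde w)$. Since $Lh_\kappa=L\tilde w$, we have $\sigma[h_\kappa]<c$ on $B$. Hence $w\circ\kappa-h_\kappa$ has no local maximum in $B$. It vanishes on $\partial B$, so $w(\kappa x_0)<h_\kappa(x_0)$. Integrating against $\chi$ gives $\tilde w(x_0)<\tilde w(x_0)$, which is absurd.
\end{proof}

\begin{theorem}\label{compX}
If $u$ is a subsolution and $v$ a supersolution of \eqref{eqX}, then $u\le v$.
\end{theorem}

\begin{proof}
Suppose that $\mu=\max(u-v)>0$, and let $0<\eta<\mu/4$. Let $d$ be a bi-invariant distance on $K$, and for $k>0$ put
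$$
w(x)=\max_{\kappa\in K}\{u(\kappa x)-k\,d(\kappa,e)\}.
$$
Then $u\le w\le\max u$. Also $|w(\lambda x)-w(x)|\le k\,d(\lambda,e)$, so $w$ is continuous.

Let $q$ be an upper test for $w$ at $x$, and let $\kappa$ realize the maximum. Then $u(\kappa x)\ge w(x)$ and $d(\kappa,e)\le(\operatorname{osc}u)/k$. Up to a constant, $q\circ\kappa^{-1}$ is an upper test for $u$ at $\kappa x$. So, for $k$ large and independent of $x$ and $q$,
$$
\sigma[q](x)\ge f(\kappa x,w(x))\ge\max\{f(x,w(x))-\eta,\,0\}.
$$
The last expression is uniformly continuous in $x$. Take $\chi$ supported close enough to $e$, and apply Lemma \ref{aver} near each point. We obtain $\sigma[\tilde w]\ge f(\cdot,w)-2\eta$ and $|\tilde w-w|\le\eta$ on $X$.

At a maximum point $x$ of $\tilde w-v$ we have $\sigma[\tilde w](x)\le f(x,v(x))$ and $w(x)-v(x)\ge\mu-2\eta>\mu/2$. Therefore
$$
f(x,v(x)+\mu/2)-f(x,v(x))\le2\eta .
$$
As $X$ is compact, $v$ is bounded and $f$ is strictly increasing, the left-hand side has a positive lower bound independent of $\eta$. This is a contradiction for small $\eta$.
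\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem A}
Theorem \ref{comp} gives $u\le v$. Let $\f$ be the supremum of all subsolutions lying below $v$. Since $u\le\f\le v$, the functions $\f^*$ and $\f_*$ are bounded and have boundary value $g$.

By Lemma \ref{perron}(i), $\f^*$ is a subsolution, so $\f^*\le v$ by Theorem \ref{comp}. By Lemma \ref{perron}(ii), a lower test that violates the supersolution inequality for $\f_*$ would violate it for $v$. So $\f_*$ is a supersolution, and Theorem \ref{comp} gives $\f^*\le\f_*$. Thus $\f$ is a viscosity solution with boundary value $g$. It is the only one by Theorem \ref{comp}, and it is a potential solution by Theorem \ref{pot}.

Finally, let $\f_1,\f_2$ be potential solutions with boundary value $g$. Both are bounded. For $\delta>0$ put $w=\f_2+\delta(|z|^2-R^2)$. The set $E=\{\f_1<w\}$ is relatively compact in $\Omega$, and $\f_1<\f_2$ on it. By (P1), (P2) and the monotonicity of $F$,
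$$
\int_E\big(F(x,\f_2)+\delta^m\big)\beta^n\le\int_EH_m(w)\le\int_EH_m(\f_1)\le\int_EF(x,\f_2)\beta^n<\infty .
$$
So $w\le\f_1$ almost everywhere, and hence everywhere, since both functions are subharmonic. Letting $\delta\to0$ gives $\f_2\le\f_1$. By symmetry $\f_1=\f_2$. \qed

\subsection{Proof of Theorem B}
We use the translation argument of Walsh \cite{Wal}, as in \cite{BT,DDT}. Let $C$ be a common H\"older constant for $u$, $v$ and the functions $f(\cdot,t)$ with $|t|\le\sup|\f|$. From $u\le\f\le v$ we get $|\f(x)-\f(\zeta)|\le C|x-\zeta|^\gamma$ for $x\in\bar\Omega$ and $\zeta\in\pO$. Given $\xi\in\C^n$, put $U=\Omega\cap(\Omega-\xi)$ and
$$
w(x)=\f(x+\xi)+C|\xi|^\gamma(|x|^2-R^2-1),\qquad x\in\bar U.
$$
If $x\in\partial U$, then $x$ or $x+\xi$ lies on $\pO$, so $w(x)\le\f(x)$. If $q$ is an upper test for $w$ at $x\in U$, then by \eqref{super}
$$
\sigma(dd^cq(x))\ge f(x+\xi,\f(x+\xi))+C|\xi|^\gamma\ge f(x,\f(x+\xi))\ge f(x,w(x)).
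$$
Theorem \ref{comp} now gives $w\le\f$ on $U$. Hence $\f(x+\xi)-\f(x)\le C(R^2+1)|\xi|^\gamma$ whenever $x$ and $x+\xi$ lie in $\Omega$. \qed

\subsection{Proof of Theorem C}
The constant $t_0$ is a subsolution, the constant $t_1$ is a supersolution, and $t_0\le t_1$. Let $\f$ be the supremum of all subsolutions lying below $t_1$. By Lemma \ref{perron}, $\f^*$ is a subsolution and $\f_*$ is a supersolution. Theorem \ref{compX} gives $\f^*\le\f_*$, so $\f$ is a solution. The same theorem gives uniqueness. \qed

\medskip
We end with the example announced in the introduction. It shows that the equalities $u_*=v^*=g$ alone, without $u^*\le g\le v_*$, do not imply the existence of a solution.

\begin{examp}\label{ex}
Let $n=m=1$, $F=0$ and $\Omega=\{0<|z|<1\}$. Take points $a_j\in\Omega$ whose cluster set is the unit circle. Choose $c_j>0$ so that $p=\sum c_j\log(2/|z-a_j|)$ satisfies $p(0)=1/2$. Then $v=\min(p,1)$ is bounded and superharmonic, and it is continuous near $0$. The function $u=(1+|z|^2)/2$ is subharmonic. With $g=u|_{\pO}$ we have $u_*=v^*=g$ on $\pO$. However, a bounded harmonic function on $\Omega$ that tends to $1$ on the unit circle is constant, so it cannot tend to $g(0)=1/2$ at the origin.
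\end{examp}

\end{document}
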